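\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wick}[1]{\mathopen{:}e^{#1}\mathclose{:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
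\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}

\title{Optimal regularity of the density of imaginary multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_\beta=\wick{i\beta\Gamma}$ be the imaginary chaos of a possibly degenerate log-correlated field in dimension $d$, with $0<\beta<\sqrt d$. For nonzero compactly supported $f\in L^2$ we bound the characteristic function of $\mu_\beta(f)$ by $C\exp(-c|\xi|^\rho)$, where $\rho=2\kappa/(\kappa+d-\beta^2)$ and $\kappa=\min(d,2)$. We show that this exponent is optimal in every dimension. In particular the density is an entire function when $d\le2$. When $d\ge3$ there is a transition: the density is real analytic for $\beta^2\ge d-2$, and it can fail to be so for every smaller $\beta$. We also prove two-sided pointwise bounds on the density and a local limit theorem as $\beta\to\sqrt d$.
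\end{abstract}

\section{Introduction}

Imaginary multiplicative chaos is the random distribution $\mu_\beta=\wick{i\beta\Gamma}$, where $\Gamma$ is a log-correlated Gaussian field on a domain $U\subset\R^d$ and $0<\beta<\sqrt d$. It was constructed in \cite{LRV,JSW}, and it appears in the sine-Gordon model, the two-component plasma \cite{LSZ} and the scaling limit of the XOR-Ising model \cite{JSW}. This article is about the law of the complex random variable $\mu_\beta(f)$.

Aru, Jego and Junnila \cite[Theorem 3.6]{AJJ} used Malliavin calculus to prove that $\mu_\beta(f)$ has a Schwartz density when $\Gamma$ is non-degenerate and $f\neq0$ is continuous with compact support. They treated the standard field on the circle by a separate argument, noted the lack of a unified approach to degenerate fields, and showed that the density tends to zero as $\beta\to\sqrt d$. A version that is quantitative in $f$ appears in \cite{ABJJ}, and the density was shown to be everywhere positive in \cite{AJJ2}. As for large values, \cite[Theorem 1.4]{JSW} bounds $\P(|\mu_\beta(f)|>t)$ above by $\exp(-ct^{2d/\beta^2})$ and, for $f\geq0$, below with an arbitrarily small loss in the exponent. Sharp tail asymptotics in a planar case follow from \cite{LSZ}. To our knowledge nothing beyond $C^\infty$ regularity was known for the density, and no quantitative lower bound.

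\subsection{The main result: optimal regularity of the density}

Throughout we write
\begin{equation}\label{eq:exponents}
\eps=d-\beta^2,\qquad \kappa=\min(d,2),\qquad q=\frac{2d}{\beta^2},\qquad
\rho=\frac{2\kappa}{\kappa+\eps}=
\begin{cases}\dfrac{2d}{2d-\beta^2},& d\le2,\\[3mm] \dfrac{4}{d+2-\beta^2},& d\ge3.\end{cases}
\end{equation}
The following summary is made precise in Theorems \ref{thm:main} and \ref{thm:optimal}, which also cover joint laws.

\begin{theorem*}
Let $\Gamma$ be a log-correlated field, degenerate or not, and let $f\in L^2(U;\C)$ be nonzero with compact support. Then $\sqrt\eps\,\mu_\beta(f)$ has a characteristic function $\phi_\beta$ and a density $p_\beta$ satisfying
\[
|\phi_\beta(\xi)|\le Ce^{-c|\xi|^\rho},\qquad ce^{-C|z|^q}\le p_\beta(z)\le Ce^{-c|z|^q},
\]
uniformly for $\beta$ bounded away from $0$. As $\beta\to\sqrt d$, $p_\beta$ converges uniformly, with all derivatives, to an explicit Gaussian density.

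The exponent $\rho$ is optimal. The density is entire if $\beta^2>d-2$ and real analytic if $\beta^2=d-2$. For every $\beta^2<d-2$ there are a non-degenerate field and a real $f\in C_c^\infty(U)$ for which it is not analytic.
\end{theorem*}

\begin{remark*}
Compact support is not needed on the circle, for the zero-boundary Gaussian free field (GFF) in a bounded planar domain, or more generally for the tame fields of Definition \ref{def:tame}. For $d\le2$ the exponent $\rho$ is attained by every field and every test function. For $d\ge3$ we prove that it is attained in an explicit example and, up to a logarithm, by typical test functions for a $\star$-scale invariant field. We do not prove that it is attained by every pair $(\Gamma,f)$ when $d\geq3$.
\end{remark*}

\subsection{An application to negative moments}

In \cite{AJJ} the fact that $\E|\mu_\beta(S^1)|^{-1}\to0$ as $\beta\to1$ was used to rule out a naive continuation of the Fyodorov--Bouchaud formula. The local limit theorem gives the exact rates. Here $g$ is the regular part of the covariance, see \eqref{eq:kernel}.

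\begin{corollary}
Let $\Gamma$ and $f\neq0$ be as in Theorem \ref{thm:main} and put $\varsigma^2=|S^{d-1}|\int|f(x)|^2e^{dg(x,x)}dx$. As $\beta\to\sqrt d$, the supremum of the density of $\mu_\beta(f)$ and its value at any fixed point are both asymptotic to $(d-\beta^2)/(\pi\varsigma^2)$. On the circle with arc-length measure, $\E|\mu_\beta(S^1)|^{-1}\sim\frac12\sqrt{1-\beta^2}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main}(iv) to the pair $(f,-if)$. The density of $\mu_\beta(f)$ is $\eps p_\beta(\sqrt\eps z)$, and $p_\beta$ converges uniformly to the density $(\pi\varsigma^2)^{-1}e^{-|z|^2/\varsigma^2}$. Hence $\E|\sqrt\eps\mu_\beta(f)|^{-1}\to\sqrt\pi/\varsigma$. For $f=1$ on the circle, $\varsigma^2=4\pi$.
\end{proof}

\subsection{The method and the origin of the exponent}

We estimate the characteristic function directly. From the field we split off about $\delta^{-d}$ independent Gaussian multiples of disjoint bumps of width $\delta$, and we resample them. This changes $\mu_\beta(f)$ by a sum of conditionally independent terms of size $\delta^{d-\beta^2/2}$. If many of these terms are non-degenerate, we gain a factor $\exp(-c|\xi|^2\delta^\eps)$. The opposite event has probability at most $C\exp(-c\delta^{-\kappa})$, and balancing the two bounds gives $\rho$.

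The change at $d=2$ has a simple heuristic explanation. The chaos is small when the field oscillates at a high frequency $K$. Arranging this separately in each cube of side $1/K$ costs $e^{-K^d}$, whereas adding the linear function $Kx_1$ costs only $e^{-K^2}$. To turn this into a lower bound on an oscillating expectation we have to exclude cancellations, which is done in Section \ref{sec:optimal}.

Several ingredients have earlier sources. Bounding characteristic functions through conditional independence is classical, see \cite{GH}, and Fourier methods give densities for real chaos \cite{RV} and for cascades \cite{BM}. The count of good cubes follows the pattern of \cite[Lemma 6.8]{AJJ}, and the inverse function theorem was used for positivity in \cite{AJJ2}. The local decomposition of the field is from \cite{JSW2}, and the martingale bracket estimate is in the spirit of \cite{LRV2}. Convergence in law to white noise as $\beta\to\sqrt d$ is due to \cite{JSW}. Lemma \ref{lem:polymer} is a standard estimate of cluster expansion type \cite{KP}.

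\subsection{Structure of the article}

Section \ref{sec:basic} fixes the setting. In Section \ref{sec:main} we state the results and prove the main theorem from one lemma and three propositions. These are proved in Section \ref{sec:decomp}, on decompositions of the field, and Section \ref{sec:estimates}, on chaos estimates. Section \ref{sec:optimal} proves optimality.

\section{Basic notions and definitions}\label{sec:basic}

\subsection{Log-correlated fields and imaginary chaos}

Let $U\subset\R^d$ be a bounded domain. A \emph{log-correlated field} on $U$ is a centred Gaussian field $\Gamma$ with covariance
\begin{equation}\label{eq:kernel}
C_\Gamma(x,y)=\log\frac1{|x-y|}+g(x,y),
\end{equation}
where $g\in L^2(U\times U)\cap H^s_{\rm loc}(U\times U)$ for some $s>d$, and $g$ is bounded above. In particular $g$ is locally H\"older continuous. The field is \emph{non-degenerate} if $C_\Gamma$ is injective on $L^2(U)$. We do not assume this.

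For a continuous centred Gaussian field $Z$ put $\wick{i\beta Z}=e^{i\beta Z+\beta^2\E Z^2/2}$. For bounded compactly supported $f$, the chaos $\mu(f)=\mu_\Gamma(f)$ is the $L^2$ limit of $\int f\wick{i\beta\Gamma_r}$ along mollifications $\Gamma_r$ of $\Gamma$, see \cite{JSW}. By Schur's test,
\begin{equation}\label{eq:second}
\E|\mu(f)|^2=\iint f(x)\overline{f(y)}e^{\beta^2C_\Gamma(x,y)}\,dx\,dy\le C\eps^{-1}\|f\|_2^2,
\end{equation}
so $\mu(f)$ extends to $f\in L^2(U;\C)$. If $\Gamma=\Gamma_1+\Gamma_2$ is an independent sum with $\Gamma_2$ continuous, the definition gives, for compactly supported $f$,
\begin{equation}\label{eq:factor}
\mu_\Gamma(f)=\mu_{\Gamma_1}(f\wick{i\beta\Gamma_2}),\qquad \E[\mu_\Gamma(f)|\Gamma_1]=\mu_{\Gamma_1}(f),\qquad \E[\mu_\Gamma(f)|\Gamma_2]=\int f\wick{i\beta\Gamma_2}.
\end{equation}

\begin{definition}\label{def:tame}
A log-correlated field $\Gamma$ on $U$ is \emph{tame} if the following hold.
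\begin{itemize}
\item[(T1)] For each open $V\Subset U$ there are a constant $A$ and a subspace $E_V\subset C_c^\infty(V;\R)$ of finite codimension such that $\langle\psi,h\rangle^2\le A\|h\|_{H^{d/2}}^2\langle C_\Gamma\psi,\psi\rangle$ for all $h\in E_V$ and $\psi\in C_c^\infty(U;\R)$.
\item[(T2)] There is a log-correlated field $\Gamma'$ on a domain $U'\Supset U$ such that $C_{\Gamma'}-C_\Gamma$ is positive semi-definite on $U$.
\end{itemize}
\end{definition}

Condition (T1) says that $E_V$ embeds boundedly in the Cameron--Martin space. Lemma \ref{lem:tame} shows that every log-correlated field becomes tame when restricted to a relatively compact subdomain. The zero-boundary GFF is tame: its Cameron--Martin space is $H^1_0(U)$, and (T2) is the domain monotonicity of the Green function.

The \emph{circle field} has covariance $-\log|e^{ix}-e^{iy}|$ on $U=(0,2\pi)$. Its restriction to any proper closed arc is a log-correlated field in an angular coordinate, and \eqref{eq:second} holds. So does (T1), because the Cameron--Martin space consists of the mean-zero functions in $H^{1/2}(S^1)$.

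\subsection{$\star$-scale invariant fields}

Fix a smooth radial $k_0\ge0$ supported in $B(0,1/2)$ with $\|k_0\|_2=1$, and let $k=k_0*k_0$. For a white noise $\mathcal W$ on $\R_+\times\R^d$ and $a(u)=1-e^{-\alpha u}$ with $\alpha>0$, set
\[
Y_t(x)=\int_{[0,t]\times\R^d}\sqrt{a(u)}\,e^{du/2}k_0(e^u(x-y))\,\mathcal W(du,dy).
\]
This smooth field has covariance $\int_0^ta(u)k(e^u(x-y))du$, and $t-1/\alpha\le\E Y_t(x)^2\le t$. The limit $Y$ as $t\to\infty$ is the \emph{almost $\star$-scale invariant field}. The choice $a\equiv1$ gives $X_t$ and the \emph{$\star$-scale invariant field} $X$. Note that
\begin{equation}\label{eq:CX}
C_X(x,0)=\log\frac1{|x|}+\text{const}+\int_0^1\frac{1-k(rx)}r\,dr,
\end{equation}
and the last term is smooth. The tail field $Y-Y_t$ has covariance $\Kc_t(x-y)$, where $\Kc_t(x)=\int_t^\infty a(u)k(e^ux)du$, and this vanishes for $|x-y|\ge e^{-t}$. We write $\nu_t$ for the chaos of $Y-Y_t$, or of $X-X_t$.

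We use $\hat F(\zeta)=\int e^{-i\zeta\cdot x}F(x)dx$ and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. In Sections \ref{sec:main}--\ref{sec:estimates} we fix $\beta_0\in(0,\sqrt d)$. Constants may depend on $\beta_0$, the field and the test functions, but not on $\beta\in[\beta_0,\sqrt d)$ or on the scale.

\section{The density via resampling}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_m\in L^2(U;\C)$ be linearly independent over $\R$. Assume that $\Gamma$ is a log-correlated field and the $f_l$ have compact support in $U$, or that $\Gamma$ is tame, or that $\Gamma$ is the circle field. Put
\[
M=\sqrt\eps\,\big(\Re\mu_\beta(f_l)\big)_{l\le m}\in\R^m,\qquad \phi_\beta(\xi)=\E e^{i\xi\cdot M}.
\]
Then $M$ has a smooth density $p_\beta$, and the following hold with constants that are uniform in $\beta\in[\beta_0,\sqrt d)$.
\begin{itemize}
\item[(i)] $|\phi_\beta(\xi)|\le C\exp(-c|\xi|^\rho)$ for all $\xi\in\R^m$.
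\item[(ii)] $\|\partial^ap_\beta\|_\infty\le C^{|a|+1}|a|^{|a|/\rho}$ for every multi-index $a$. Thus $p_\beta$ is real analytic if $\beta^2\ge d-2$, and extends to an entire function on $\C^m$ if $\beta^2>d-2$.
\item[(iii)] $c\exp(-C|z|^q)\le p_\beta(z)\le C\exp(-c|z|^q)$ for all $z\in\R^m$. The upper bound also holds for each derivative, with constants depending on its order.
\item[(iv)] As $\beta\to\sqrt d$, $p_\beta$ converges uniformly with all derivatives to the centred Gaussian density with covariance $\frac12|S^{d-1}|\,\Re\int f_l(x)\overline{f_{l'}(x)}e^{dg(x,x)}dx$.
\end{itemize}
\end{theorem}

The complex variable $\sqrt\eps\mu_\beta(f)$ corresponds to the pair $(f,-if)$.

\begin{theorem}\label{thm:optimal}
\begin{itemize}
\item[(a)] If $d\le2$, then in Theorem \ref{thm:main} we have $\max_{R\le\lambda\le2R}|\phi_\beta(\lambda u)|\ge\exp(-CR^\rho)$ for every unit vector $u$ and every $R\ge1$.
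\item[(b)] If $d\ge3$, there are a non-degenerate field with smooth $g$ and a real $f\in C_c^\infty(U)$ such that, for each $\beta\in(0,\sqrt d)$,
\[
\E e^{i\Re(\bar\xi\mu_\beta(f))}\ge c_\beta\exp(-C_\beta|\xi|^\rho)\qquad\text{for all }\xi\in\C.
\]
The density of $\mu_\beta(f)$ is not analytic at $0$ if $\beta^2<d-2$, and is not entire if $\beta^2=d-2$.
\item[(c)] Let $d\ge3$, $\beta\in(0,\sqrt d)$ and $f\in C_c^\infty(\R^d;\C)$. For almost every $\theta\in\R$, we have $|\E\exp(in\Re\mu_X(fe^{i\theta x_1}))|\ge\exp(-Cn^\rho\log n)$ for all large integers $n$.
\end{itemize}
\end{theorem}

\subsection{The resampling and the required estimates}

By Lemma \ref{lem:tame} we may assume that $\Gamma$ is tame or is the circle field. Write $\mathbf f=(f_l)$ and $f_u=\sum u_lf_l$ for $u\in\R^m$. Choose a finite union $O\subset U$ of closed dyadic cubes on which the $f_l$ are still linearly independent. Subdivide it into dyadic cubes $B_1,\dots,B_I$ so small that the local decomposition of Lemma \ref{lem:local} holds near each of them. For small dyadic $\delta$, let $\Qc$ be the family of dyadic cubes $Q=x_Q+[0,\delta]^d$ in $O$.

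\begin{lemma}\label{lem:bumps}
There are $\sigma>0$ and a finite-dimensional space $\mathcal V\subset C_c^\infty((0,1)^d;\R)$ with the following property. For every $\delta$ there are $\tilde h_Q\in\mathcal V$ with $\|\tilde h_Q\|_2=1$ such that, with $h_Q=\tilde h_Q((\cdot-x_Q)/\delta)$, one can realise
\[
\Gamma=\Gamma_0+\sigma\sum_{Q\in\Qc}N_Qh_Q,
\]
where the $N_Q$ are i.i.d.\ standard Gaussians independent of the Gaussian field $\Gamma_0$.
\end{lemma}

Define
\[
G_Q(s)=\sqrt\eps\,\Re\sum_{j\ge1}\frac{(i\beta s)^j}{j!}\mu(\mathbf fh_Q^j)\in\R^m .
\]
By \eqref{eq:second} the series converges almost surely, locally uniformly in $s$. Let $N'$ be an independent copy of $N=(N_Q)$. Replacing $N$ by $N'$ preserves the law of $\Gamma$. The $h_Q$ have disjoint supports, so \eqref{eq:factor} gives
\begin{equation}\label{eq:resample}
M\overset{\rm law}=M+\sum_{Q\in\Qc}G_Q(s_Q),\qquad s_Q=\sigma(N_Q'-N_Q).
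\end{equation}
Given $(\Gamma,N)$, the $s_Q$ are independent. Put
\[
w=\delta^{d-\beta^2/2},\qquad v_Q=G_Q'(0)/w,\qquad S_Q=\sup_{|s|\le1}\big(|G_Q'(s)|+|G_Q''(s)|\big)/w.
\]

\begin{proposition}\label{prop:good}
We have $\E\sum_QS_Q\le C\delta^{-d}$. Moreover there are $c_*\in(0,1)$ and $L\ge1$ such that the following holds for all small $\delta$ and all unit vectors $u$. With probability at least $1-C\exp(-c\delta^{-\kappa})$, at least $c_*\delta^{-d}$ cubes $Q\in\Qc$ satisfy
\begin{equation}\label{eq:good}
|u\cdot v_Q|\ge c_*,\qquad S_Q\le L,\qquad |N_Q|\le L.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:exp}
For all $\xi\in\R^m$ we have $\E e^{\xi\cdot M}\le C\exp(C|\xi|^{2d/(2d-\beta^2)})$.
\end{proposition}

\begin{proposition}\label{prop:clt}
For $f\in L^2(U;\C)$, as $\beta\to\sqrt d$, the variable $\sqrt\eps\Re\mu_\beta(f)$ converges in law to a centred Gaussian with variance $\frac12|S^{d-1}|\int|f|^2e^{dg(x,x)}dx$.
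\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Proof of (i).} We may assume that $|\xi|$ is large. Put $u=\xi/|\xi|$ and let $\delta$ be the largest dyadic number with $|\xi|^2\delta^{\kappa+\eps}\le1$. Then $a:=|\xi|w$ satisfies $a^2=|\xi|^2\delta^{d+\eps}\le1$, and both $\delta^{-\kappa}$ and $a^2\delta^{-d}$ are at least $c|\xi|^\rho$. By \eqref{eq:resample},
\[
|\phi_\beta(\xi)|\le\E\prod_Q\big|\E[e^{i\xi\cdot G_Q(s_Q)}\mid\Gamma,N]\big|.
\]
Suppose that $Q$ satisfies \eqref{eq:good}. For $|s|,|s'|\le c_*/(2L)$ the bound on $G_Q''$ gives
\[
\tfrac12ac_*|s-s'|\le|\xi\cdot(G_Q(s)-G_Q(s'))|\le1.
\]
The conditional density of $s_Q$ is bounded below on $[-1,1]$. The squared modulus of the factor at $Q$ is the conditional mean of $\cos(\xi\cdot(G_Q(s)-G_Q(s')))$ for two independent copies $s,s'$ of $s_Q$. It is therefore at most $1-ca^2$. Proposition \ref{prop:good} now yields
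\[
|\phi_\beta(\xi)|\le Ce^{-c\delta^{-\kappa}}+e^{-ca^2\delta^{-d}}\le Ce^{-c|\xi|^\rho}.
\]

\paragraph{Proof of (ii) and (iv).} Fourier inversion and (i) give the bound in (ii). We have $\rho\ge1$ exactly when $\beta^2\ge d-2$, and $\rho>1$ exactly when $\beta^2>d-2$. Proposition \ref{prop:clt}, applied to $f_\xi$, gives pointwise convergence of $\phi_\beta$ to the Gaussian characteristic function. Then (iv) follows from (i) by dominated convergence.

\paragraph{The upper bound in (iii).} Proposition \ref{prop:exp} and Chernoff's bound give $\P(|M|>t)\le Ce^{-ct^q}$. On $B=B(z,1)$ use the Gagliardo--Nirenberg inequality
\[
\|\partial^ap_\beta\|_{L^\infty(B)}\le C\|p_\beta\|_{L^1(B)}^{\vartheta}\|p_\beta\|_{C^{|a|+1}(B)}^{1-\vartheta},\qquad \vartheta=\vartheta(a,m)>0,
\]
together with (ii).

\paragraph{The lower bound in (iii).} Let $\mathcal G=\{Q:S_Q\le L\}$ and $\Theta=\delta^d\sum_{Q\in\mathcal G}v_Qv_Q^{\mathsf T}$. Apply Proposition \ref{prop:good} to a finite $c_*/(2L)$-net of the unit sphere, and use Markov's inequality. We find constants $c_1,A>0$ such that, for all small $\delta$, with probability at least $1/2$,
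\begin{equation}\label{eq:event}
\Theta\ge c_1I,\qquad |M|\le A,\qquad |N|^2+\sum_QS_Q\le A\delta^{-d}.
\end{equation}
Condition on a value of $(\Gamma,N)$ satisfying \eqref{eq:event}. For $0<\eta\le r$, $s^0\in[-\eta,\eta]^\Qc$ and $y\in B(0,r)\subset\R^m$, put
\[
s_Q(y)=s_Q^0+\1_{Q\in\mathcal G}\,y\cdot v_Q,\qquad \Psi(y)=\delta^{\beta^2/2}\Big(M+\sum_QG_Q(s_Q(y))\Big).
\]
Since $\delta^{\beta^2/2}=\delta^d/w$, we can fix $r$ so small that $|s_Q(y)|\le1$ and $\|D\Psi(y)-\Theta\|\le Cr\le c_1/2$. By the quantitative inverse function theorem, $\Psi$ is then injective, its Jacobian is at most $C$, and its image contains $B(\Psi(0),c_1r/2)$. Also $|\Psi(0)|\le A\delta^{\beta^2/2}+A\eta$. Fix $\eta\le c_1r/(8A)$.

Given $z$, take the largest admissible $\delta$ with $\delta^{\beta^2/2}(A+|z|+1)\le c_1r/4$. Then $\delta^{-d}\le C(1+|z|)^q$, and the image of $\Psi$ contains $\delta^{\beta^2/2}B(z,1)$. So for every Borel set $D\subset B(z,1)$ and every $s^0$,
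\[
\Leb\{y\in B(0,r):\Psi(y)\in\delta^{\beta^2/2}D\}\ge c\,\delta^{m\beta^2/2}\Leb(D).
\]
The conditional density of $(s_Q)$ in \eqref{eq:resample} is at least $e^{-C\delta^{-d}}$ on $[-1,1]^\Qc$. For fixed $y$ the map $s^0\mapsto s(y)$ is a translation. Hence the conditional probability that the right side of \eqref{eq:resample} lies in $D$ is at least
\[
e^{-C\delta^{-d}}\int_{[-\eta,\eta]^\Qc}\1\{\Psi(y)\in\delta^{\beta^2/2}D\}\,ds^0 .
\]
Averaging over $y\in B(0,r)$ gives $\P(M\in D)\ge e^{-C'\delta^{-d}}\Leb(D)$. As $p_\beta$ is continuous, this is the claimed bound. \qed

\section{Decompositions of possibly degenerate fields}\label{sec:decomp}

For $\alpha\in(0,1]$, the operator $C_X-C_Y$ is the Fourier multiplier with symbol $\int_0^\infty e^{-(d+\alpha)u}\hat k(e^{-u}\zeta)du$. This symbol is comparable to $\langle\zeta\rangle^{-d-\alpha}$, uniformly in $\alpha$. The same formula with $\alpha=0$ gives the symbol of $C_X$.

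Let $V\Subset U$. By \eqref{eq:CX}, on $V\times V$ we have $C_\Gamma=C_X+R$ with $R\in H^s(\R^{2d})$. Since $\langle(\zeta,\zeta')\rangle^2\ge\langle\zeta\rangle\langle\zeta'\rangle$, every $\psi$ supported in $V$ satisfies
\begin{equation}\label{eq:R}
|\langle R\psi,\psi\rangle|\le A\|\psi\|_{H^{-s/2}}^2,\qquad\text{and hence}\qquad\langle C_\Gamma\psi,\psi\rangle\le C\|\psi\|^2_{H^{-d/2}}.
\end{equation}
The next lemma is \cite[Theorem B]{JSW2}. We include a proof for our choice of $k$.

\begin{lemma}\label{lem:local}
Every point of $U$ has a neighbourhood on which $\Gamma$ has the law of $Y+Z$. Here $Y$ is almost $\star$-scale invariant with some $\alpha>0$, and $Z$ is an independent Gaussian field with H\"older continuous covariance and paths.
\end{lemma}

\begin{proof}
The kernel $C_\Gamma-C_Y$ is locally H\"older continuous, so it suffices to show that it is positive semi-definite near the point. By \eqref{eq:R} there are $c,C,R_0$ such that, for all $\alpha\le\min(1,(s-d)/2)$,
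\[
\langle(C_\Gamma-C_Y)\psi,\psi\rangle\ge c\|\psi\|^2_{H^{-(d+\alpha)/2}}-C\int_{|\zeta|\le R_0}|\hat\psi|^2.
\]
If $\chi\in C_c^\infty$ equals $1$ on $\supp\psi$, then $|\hat\psi(\zeta)|\le C\|\chi\|_{H^{(d+\alpha)/2}}\|\psi\|_{H^{-(d+\alpha)/2}}$ for $|\zeta|\le R_0$. Points have zero $H^{d/2}$-capacity. So we may choose $\chi$ equal to $1$ near the given point with $\|\chi\|_{H^{d/2}}$ as small as we like. For small $\alpha$ the norm $\|\chi\|_{H^{(d+\alpha)/2}}$ is then small too, and the right side above is nonnegative.
\end{proof}

\begin{lemma}\label{lem:tame}
The restriction of a log-correlated field to a domain $U_0\Subset U$ is tame.
\end{lemma}

\begin{proof}
For (T2) take $\Gamma'=\Gamma$. Let $E$ be the closure of $C_c^\infty(U_0)$ in $H^{-d/2}(\R^d)$, with the equivalent inner product $\langle C_X\cdot,\cdot\rangle$. By \eqref{eq:R} and Rellich's theorem, the form $\langle C_\Gamma\psi,\psi\rangle$ is represented on $E$ by a nonnegative operator of the form identity plus compact. Its kernel $\mathcal N$ is therefore finite-dimensional, and $\langle C_\Gamma\psi,\psi\rangle\ge c\operatorname{dist}(\psi,\mathcal N)^2$. If $h$ annihilates $\mathcal N$, then $|\langle\psi,h\rangle|\le C\|h\|_{H^{d/2}}\operatorname{dist}(\psi,\mathcal N)$. This gives (T1).
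\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bumps}]
Take $O\subset V\Subset U$, and any $\mathcal V$ whose dimension exceeds the codimension of $E_V$. For each $Q$ we can then choose $\tilde h_Q$ so that $h_Q\in E_V$. The supports are disjoint, so $h=\sum t_Qh_Q$ satisfies
\[
\|h\|_{H^{d/2}}^2\le\|h\|_{L^2}\|h\|_{H^d}\le C\delta^{d/2}|t|\cdot\delta^{-d/2}|t|=C|t|^2.
\]
Using (T1) with $t_Q=\langle\psi,h_Q\rangle$ gives $\sum_Q\langle\psi,h_Q\rangle^2\le C\langle C_\Gamma\psi,\psi\rangle$. Thus $C_\Gamma-\sigma^2\sum_Qh_Q\otimes h_Q$ is a covariance for some $\sigma>0$ independent of $\delta$.
\end{proof}

\section{Estimates for imaginary chaos}\label{sec:estimates}

\subsection{The chaos of the tail field}

\begin{lemma}\label{lem:tail}
For compactly supported $F\in L^2(\R^d;\C)$, $t\ge0$ and $r\ge1$,
\begin{gather}
\E\exp\Re\Big(\nu_t(F)-\int F\Big)\le\exp\big(C\eps^{-1}e^{-dt}\|F\|_2^2\big),\label{eq:subg}\\
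\Big\|\nu_t(F)-\int F\Big\|_{L^r(\P)}\le C_r\,\eps^{-1/2}e^{-dt/2}\|F\|_2,\label{eq:Lr}\\
\Var\Re\nu_t(F)\ge c\,\eps^{-1}e^{-dt}\int_{|\zeta|\le e^t}|\hat F(\zeta)|^2d\zeta.\label{eq:varlow}
\end{gather}
\end{lemma}

\begin{proof}
The continuous martingale $T\mapsto\Re\int F\wick{i\beta(Y_T-Y_t)}$ converges to $\Re\nu_t(F)$. Its total bracket is at most
\[
\beta^2\int_t^\infty e^{\beta^2(u-t)}\iint|F(x)F(y)|\,k(e^u(x-y))\,dx\,dy\,du\le\beta^2\|k\|_1\,\eps^{-1}e^{-dt}\|F\|_2^2.
\]
This gives \eqref{eq:subg} and \eqref{eq:Lr}. Next put $G_1=\cosh(\beta^2\Kc_t)-1$ and $G_2=\sinh(\beta^2\Kc_t)$. A Gaussian computation gives
\begin{equation}\label{eq:var}
\Var\Re\nu_t(F)=\langle G_1*\Re F,\Re F\rangle+\langle G_2*\Im F,\Im F\rangle.
\end{equation}
Both $G_j$ are nonnegative, positive definite and supported in $|x|\le e^{-t}$. So $\hat G_j\ge0$ everywhere, and $\hat G_j\ge\frac12\|G_j\|_1$ on $|\zeta|\le e^t$. Since $\Kc_t(e^{-t}x)\ge\log(1/|x|)-C$ for $|x|\leq1$, we have $G_j(e^{-t}x)\ge c|x|^{-\beta^2}$ on a fixed ball around $0$. Hence $\|G_j\|_1\ge c\,\eps^{-1}e^{-dt}$, and \eqref{eq:varlow} follows from Plancherel's identity.
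\end{proof}

Where $\Gamma=Y+Z$, formula \eqref{eq:factor} gives
\begin{equation}\label{eq:split}
\mu(f)=\nu_t\big(f\wick{i\beta(Z+Y_t)}\big),\qquad ce^{\beta^2t/2}\le\big|\wick{i\beta(Z+Y_t)}\big|\le Ce^{\beta^2t/2}.
\end{equation}

\subsection{Exponential moments -- proof of Proposition \ref{prop:exp}}

Suppose first that $f$ is supported in a cube near which Lemma \ref{lem:local} applies, and that $\|f\|_2\le C$. Condition on $(Z,Y_t)$ in \eqref{eq:split} and use \eqref{eq:subg}. For $\lambda\ge1$ this gives
\[
\E\exp\big(\lambda\sqrt\eps\Re\mu(f)\big)\le\exp\big(C\lambda e^{\beta^2t/2}+C\lambda^2e^{-\eps t}\big).
\]
With $e^{(d-\beta^2/2)t}=\lambda$, both terms equal $C\lambda^{2d/(2d-\beta^2)}$. H\"older's inequality extends the bound to test functions supported in a fixed compact set, and to the circle. If $\Gamma$ is tame, then (T2), \eqref{eq:factor} and \eqref{eq:second} give $\mu_\Gamma(f)=\E[\mu_{\Gamma'}(f)|\Gamma]$ for all $f\in L^2(U;\C)$. Since $\overline U$ is compact in $U'$, Jensen's inequality concludes. \qed

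\subsection{Counting good cubes -- proof of Proposition \ref{prop:good}}

Put $t=\log(1/\delta)$, and let $P_\delta$ denote averaging over the dyadic cubes of side $\delta$. The variables $v_Q$ and $S_Q$ are functions of $\Gamma$ alone, so on each $B_i$ we may compute with $\Gamma=Y+Z$. Let $\E'$ and $\P'$ denote conditioning on $(Z,Y_t)$. Apply \eqref{eq:Lr} and \eqref{eq:split} to each term of the series for $G_Q$. This gives
\begin{equation}\label{eq:SQ}
(\E'S_Q^4)^{1/4}\le C\delta^{-d/2}\|\mathbf f\|_{L^2(Q)}.
\end{equation}
The bound on $\E\sum S_Q$ follows by Cauchy--Schwarz.

\paragraph{Step 1: cubes on which $f_u$ is not small.}
By compactness of the sphere there is $c_0>0$ such that, for every unit vector $u$, one of the cubes $B=B_i$ has $\Leb\{x\in B:|f_u|\ge c_0\}\ge c_0$. Put $F_0=f_ue^{\beta^2\E Z^2/2}$. As $u$ and $\beta$ vary, these functions form a relatively compact subset of $L^2(B)$. So $\|F_0-P_\delta F_0\|_{L^2(B)}\to0$ uniformly. By Markov's inequality, for small $\delta$ there is a deterministic family $\Qc_1$ of at least $c_1\delta^{-d}$ cubes in $B$, at mutual distance at least $\delta$, on which
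\[
|P_\delta F_0|\ge c_0/2\qquad\text{and}\qquad P_\delta|\mathbf f|^2\le C.
\]

\paragraph{Step 2: the coarse field is regular on most cubes.}
We claim that there is $A$ such that, for each $\eta>0$ and all small $\delta$,
\begin{equation}\label{eq:coarse}
\P\Big(\delta\|\nabla Y_t\|_{L^2(B)}\le A,\ \|Z-P_\delta Z\|_{L^2(B)}\le\eta\Big)\ge1-2e^{-c_\eta\delta^{-\kappa}}.
\end{equation}
The first norm has bounded mean, and the mean of the second tends to $0$. By Gaussian concentration it is enough to show that both covariance operators have norm $O(\delta^\kappa)$ on $L^2(B)$. For $\delta\nabla Y_t$ this norm is at most
\[
\sup_\zeta\ \delta^2\int_0^te^{(2-d)r}\,|e^{-r}\zeta|^2\,\hat k(e^{-r}\zeta)\,dr\le C\delta^2\max(1,\delta^{d-2})=C\delta^\kappa.
\]
For $Z-P_\delta Z$, we use $C_Z\le C_\Gamma$ and \eqref{eq:R} to get
\[
\Var\langle Z,\psi-P_\delta\psi\rangle\le C\|\psi-P_\delta\psi\|^2_{H^{-\kappa/2}}\le C\delta^\kappa\|\psi\|_2^2 .
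\]
The last step is dual to the Poincar\'e inequality $\|h-P_\delta h\|_2\le C\delta^{\kappa/2}\|h\|_{H^{\kappa/2}}$, which holds because $\kappa/2\le1$. This proves \eqref{eq:coarse}.

Take $\delta$ so small that also $\|F_0-P_\delta F_0\|_{L^2(B)}\le\eta$, and work on the event in \eqref{eq:coarse}. By Markov's inequality, on at least half of the cubes of $\Qc_1$ the average of $\delta^2|\nabla Y_t|^2$ is at most $6A^2/c_1$, and the averages of $|Z-P_\delta Z|^2$ and $|F_0-P_\delta F_0|^2$ are at most $6\eta^2/c_1$. Call these cubes regular.

\paragraph{Step 3: a regular cube is good with positive probability.}
For regular $Q$, consider the function $F_Q(x)=(ih_QF_0e^{i\beta(Z+Y_t)})(x_Q+\delta x)$ on $[0,1]^d$. It is within $L^2$ distance $C\eta$ of $\gamma\tilde h_Qe^{i\vartheta}$. Here $\gamma$ is a constant with $|\gamma|\ge c_0/2$, and $\vartheta=\beta Y_t(x_Q+\delta\,\cdot)$ satisfies $\|\nabla\vartheta\|_2\le A'$, with $A'$ independent of $\eta$.

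By Rellich's theorem, the functions $\tilde he^{i\vartheta}$ with $\tilde h\in\mathcal V$, $\|\tilde h\|_2=1$ and $\|\nabla\vartheta\|_2\le A'$ form a relatively compact subset of the unit sphere of $L^2([0,1]^d)$. The map $F\mapsto\|\hat F\|_{L^2(B(0,1))}$ is a continuous norm on this space, since $\hat F$ is entire. It is therefore bounded below on that subset. We now fix $\eta$ small enough that $\|\hat F_Q\|_{L^2(B(0,1))}\ge c$ for all regular $Q$.

By \eqref{eq:split},
\[
u\cdot v_Q=\beta\sqrt\eps\,w^{-1}e^{\beta^2\E Y_t^2/2}\,\Re\nu_t\big(F_Q((\cdot-x_Q)/\delta)\big).
\]
So \eqref{eq:varlow} gives $\E'(u\cdot v_Q)^2\ge c$, while \eqref{eq:SQ} gives $\E'(u\cdot v_Q)^4\le\E'S_Q^4\le C$. By the Paley--Zygmund and Markov inequalities there are constants $c_2,\pi_0,L>0$ with
\[
\P'(|u\cdot v_Q|\ge c_2,\ S_Q\le L)\ge\pi_0 .
\]
These events are independent under $\P'$, because the cubes of $\Qc_1$ are $\delta$-separated. By Hoeffding's inequality at least $\pi_0c_1\delta^{-d}/4$ of them occur, except with probability $e^{-c\delta^{-d}}$.

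Finally, enlarge $L$ so that, except with probability $e^{-c\delta^{-d}}$, at most $\pi_0c_1\delta^{-d}/8$ cubes have $|N_Q|>L$. A union bound finishes the proof. \qed

\subsection{The Gaussian limit -- proof of Proposition \ref{prop:clt}}

This is the white noise limit of \cite{JSW}; we give a short proof in our setting. By \eqref{eq:second} we may assume that $f\in C_c(U)$ and $f\ne0$. Adding an independent field with covariance $\eta^2e^{-|x-y|^2}$ makes $\Gamma$ non-degenerate. It changes $\sqrt\eps\mu(f)$ by $O(\eta)$ in $L^2$, uniformly in $\beta$, and it changes $g(x,x)$ by $\eta^2$. So we may assume that $\Gamma$ is non-degenerate. For such fields \cite[Theorem 4.5]{AJJ} states that the decomposition of Lemma \ref{lem:local} holds on any $V\Subset U$, in particular near $\supp f$.

Fix $t$, condition on $(Z,Y_t)$, and put $F=f\wick{i\beta(Z+Y_t)}$. The conditional mean $\sqrt\eps\Re\int F$ tends to $0$ as $\beta\to\sqrt d$. As $x\to0$ we have $\Kc_t(x)=\log(1/|x|)+c_t+o(1)$, where $c_t+\E(Z+Y_t)(y)^2=g(y,y)$ for all $y$. Hence $\eps G_1$ and $\eps G_2$ converge weakly to the point mass of weight $\frac12|S^{d-1}|e^{dc_t}$ at $0$. By \eqref{eq:var} the conditional variance converges to the claimed value.

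Split $\sqrt\eps\Re(\nu_t(F)-\int F)$ into the contributions $H_Q$ of $O(e^{dt})$ cubes of side $e^{-t}$. They have a dependency graph of bounded degree, and $\|H_Q\|_4\le Ce^{-dt/2}$ by \eqref{eq:Lr}. For such a sum, with variance bounded above and below, the Wasserstein distance to the Gaussian of the same variance is at most $C\sum\E|H_Q|^3+C(\sum\E H_Q^4)^{1/2}$, see \cite[Section 3]{Ross}. This is $O(e^{-dt/2})$. Let $\beta\to\sqrt d$ and then $t\to\infty$. \qed

\section{Optimality of the exponent}\label{sec:optimal}

In dimensions $d\ge3$ we need the following lower bound for a tilted field. Put
\[
\Phi(K,\xi)=\E\exp\big(i\Re(\bar\xi\,\mu_X(fe^{iKx_1}))\big).
\]

\begin{proposition}\label{prop:tilt}
Let $d\ge3$, $\beta\in(0,\sqrt d)$ and $f\in C_c^\infty(\R^d;\C)$. There are $b,K_0>0$ such that $\Re\Phi(K,\xi)\ge e^{-K^2}$ whenever $K\ge K_0$ and $|\xi|^2\le bK^{2+\eps}$.
\end{proposition}

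\subsection{Proof of Theorem \ref{thm:optimal} given Proposition \ref{prop:tilt}}

(a) For $d\le2$, Proposition \ref{prop:exp} shows that $z\mapsto\phi_\beta(zu)$ is entire and bounded by $Ce^{C|z|^\rho}$. It equals $1$ at $0$. In the disc of radius $4R$ slit along $[R,2R]$, the harmonic measure $\omega>0$ of the slit seen from $0$ does not depend on $R$. By subharmonicity, $0\le\omega\log\max_{[R,2R]}|\phi_\beta(\lambda u)|+CR^\rho$.

(b) On a large ball let $\Gamma=X+Nx_1$, where $N$ is an independent standard Gaussian. This field is non-degenerate, and $g$ is smooth by \eqref{eq:CX}. Take a real nonzero $f_0\in C_c^\infty(B(0,1))$ and let $f=f_0-f_0(\cdot-4e_2)$. The field $X$ is stationary with range $1$, and the translation does not change $x_1$. So, given $N$, the variable $\mu(f)$ is a difference of two independent identically distributed variables. If $\Phi$ is defined with the test function $f_0e^{\beta^2x_1^2/2}$, then
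\[
\E e^{i\Re(\bar\xi\mu(f))}=\E|\Phi(\beta N,\xi)|^2\ge\P(K\le\beta N\le K+1)\,e^{-2(K+1)^2},
\]
where $K=\max(K_0,(|\xi|^2/b)^{1/(2+\eps)})$. This is at least $ce^{-C|\xi|^\rho}$.

By Fourier inversion the density $p$ of $\mu(f)$ satisfies $|\partial_1^{2j}p(0)|\ge c^{j+1}(2j)^{2j/\rho}$. The Taylor series of $p(\cdot,0)$ at $0$ thus has radius of convergence zero if $\rho<1$, and finite radius if $\rho=1$.

(c) Take a real $h\in C_c^\infty$ equal to $x_1/\beta$ on $\supp f$. It lies in the Cameron--Martin space $H^{d/2}$ of $X$. The Cameron--Martin formula for the shift $\theta h$ extends $\theta\mapsto\Phi(\theta,n)$ to an entire function bounded by $e^{C|\theta|^2}$. At a point $K\asymp n^{\rho/2}$ its modulus is at least $e^{-K^2}$.

We use Cartan's minimum modulus theorem \cite[Lecture 11]{Levin}. If $F(0)=1$ and $F$ is analytic and bounded by $e^H$ on $|z|\le2eR$, then for $\eta\in(0,1)$ we have $\log|F|\ge-CH\log(2/\eta)$ on $|z|\le R$, outside discs whose radii sum to at most $\eta R$. Apply this to $\Phi(K+z,n)/\Phi(K,n)$ with $R=2K$ and $\eta=n^{-2}/K$. The claimed bound holds for $\theta\in[-K,K]$ outside a set of measure $O(n^{-2})$, and the Borel--Cantelli lemma concludes. \qed

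\subsection{Products of locally dependent variables}

Let $\Lambda$ be a finite graph. For $A\subset\Lambda$ let $A^+$ be the set of vertices in or adjacent to $A$, and assume that $|\{v\}^+|\le\Delta$ for all $v$. Let $(\Fc_v)$ be $\sigma$-algebras and put $\Fc_A=\bigvee_{v\in A}\Fc_v$. Assume that $\Fc_A$ and $\Fc_{A'}$ are independent whenever $A'\cap A^+=\emptyset$.

\begin{lemma}\label{lem:polymer}
Let $u_v$ be complex $\Fc_v$-measurable variables with $\|u_v\|_{2\Delta}\le\eta$. Put $\Pi_A=\prod_{v\in A}(1+u_v)$ and $\Zc(A)=\E\Pi_A$. If $\eta\le\eta_0(\Delta)$, then $\Zc(A)\ne0$ for all $A$, and the following hold.
\begin{itemize}
\item[(a)] For $v\notin A$,
\[
\Big|\frac{\Zc(A\cup\{v\})}{\Zc(A)}-1\Big|\le\min\Big\{\frac12,\ C_\Delta\big(|\E u_v|+\max_{v'}\|u_{v'}\|_2^2+\eta^3\big)\Big\}.
\]
\item[(b)] If $D\cap A=\emptyset$ and $\Psi\in L^2(\Fc_D)$, then $|\E[\Psi\Pi_A]|\le2\cdot4^{|A\cap D^+|}\|\Psi\|_2|\Zc(A)|$.
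\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|A|$. By (a) for smaller sets, $\Zc(A)\neq0$ and $|\Zc(A\setminus S)|\le2^{|S|}|\Zc(A)|$ for all $S$. Write $\partial=A\cap D^+$ and $u_I=\prod_{v\in I}u_v$. Expand $\Pi_A$ as a sum over subsets of $A$, and let $I$ be the union of those connected components of the subset that meet $\partial$. Independence gives
\[
\E[\Psi\Pi_A]=\sum_I\E[\Psi u_I]\,\Zc\big(A\setminus(\partial\cup I^+)\big),
\]
where every component of $I\subset A$ meets $\partial$. A set $I$ of size $j$ is determined by exploring from $\partial$ with at most $|\partial|+\Delta j$ membership queries. So there are at most $2^{|\partial|+\Delta j}$ such sets. A proper colouring of $\Lambda$ with $\Delta$ colours and H\"older's inequality give $\|u_I\|_2\le\eta^j$. The terms with $|I|=j$ therefore contribute at most $4^{|\partial|}(4^\Delta\eta)^j\|\Psi\|_2|\Zc(A)|$, which proves (b).

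For (a) take $D=\{v\}$ and $\Psi=u_v$, so that the left side is $\Zc(A\cup\{v\})-\Zc(A)$. Bound the terms with $j=0$, $j=1$ and $j\ge2$ separately.
\end{proof}

\subsection{The tilted field -- proof of Proposition \ref{prop:tilt}}

We condition on the coarse scales of $X$. If they are not too steep, the conditional characteristic function is almost positive and not too small. Steep coarse scales cost more in probability than they can gain in modulus.

We use the following bound, obtained by integrating by parts $n$ times in $x_1$. Let $r\le1\le Kr$, let $\chi$ be smooth and supported in a fixed ball, and let $\psi$ be real and smooth. Suppose that on $\supp\chi$ we have $|\partial_1\psi|\ge K/4$, $|\partial_1^j\psi|\le CKr^{1-j}$ for $2\le j\le n+1$, and $|\partial_1^j\chi|\le Cr^{-j}$ for $j\le n$. Then
\begin{equation}\label{eq:nsp}
\Big|\int\chi e^{i\psi}\Big|\le C'(Kr)^{-n}.
\end{equation}

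\paragraph{Setup.} Choose integers $J<T$ such that
\[
\ell:=e^{-J},\qquad \ell^{-d}\asymp K^{2+1/d},\qquad \tau:=K\ell^{d/2}\asymp K^{-1/(2d)},\qquad Ke^{-T}\asymp\tau^{-1/(2d)}.
\]
Note that $K\ell\ge cK^{2/9}$. Let $m_0=12d$. We apply \eqref{eq:nsp} only with $r=\ell$ or $r=e^{-T}$, and the result is multiplied by powers of $K$ that do not depend on $n$. We fix $n$ so large that all terms called \emph{negligible} below are $O(K^{-10})$. The constant $b\le1$ is chosen last, and $K$ is large depending on $b$. Constants $c,C$ do not depend on $b$ or $K$.

For $j\ge0$ and a cube $Q$ of the grid of side $e^{-j}$, the noise in $[j,j+1]\times Q$ contributes to $X$ a field $\Xi_Q(e^j(\cdot-x_Q))$. The $\Xi_Q$ are i.i.d.\ smooth Gaussian functions supported in $[-1,2]^d$. We keep only the cubes whose threefold enlargement $Q^*$ meets $\supp f$. Let $\omega$ be the family of the $\Xi_Q$ with $j<J$, and let $W$ be the sum of the corresponding fields. Then $W=X_J$ on $\supp f$.

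Call such a cube \emph{bad} if $\|\Xi_Q\|_{C^{n+1}}>\gamma Ke^{-j}(1+j)^{-2}$, and call $\omega$ \emph{good} if it has no bad cube. We fix $\gamma>0$ so small that, for good $\omega$,
\begin{equation}\label{eq:W}
\beta|\nabla W|\le\frac K{2m_0},\qquad|\partial^aW|\le CK\ell^{1-|a|}\quad(1\le|a|\le n+1).
\end{equation}
By Fernique's theorem a cube of side $e^{-j}$ is bad with probability
\begin{equation}\label{eq:pQ}
\pi_Q\le C\exp\big(-c_3K^2e^{-2j}(1+j)^{-4}\big).
\end{equation}

Let $\chi_v=\chi_0((\cdot-v)/\ell)$, $v\in\ell\mathbb Z^d$, be a smooth partition of unity with $\supp\chi_0\subset[-1,1]^d$. Let $\Lambda$ be the set of $v$ with $f\chi_v\not\equiv0$, so that $|\Lambda|\le C\ell^{-d}$. Put
\[
\psi=Kx_1+\beta W,\qquad F_v=f\chi_ve^{i\psi},\qquad H_v=\ell^{-\beta^2/2}\Re\big(\bar\xi\,\nu_J(F_v)\big),\qquad H=\sum_{v\in\Lambda}H_v.
\]
Then $\Phi(K,\xi)=\E\,\Phi_\omega$, where $\Phi_\omega=\E_\omega e^{iH}$ and $\E_\omega$ denotes conditioning on $\omega$. For fixed $\omega$, the variable $H_v$ depends only on the noise in $(J,\infty)\times(v+[-2\ell,2\ell]^d)$. So Lemma \ref{lem:polymer} is available with $\Delta=9^d$, two sites being adjacent when $|v-v'|_\infty\le4\ell$. In Steps 1--3 we fix a good $\omega$ and take norms under $\E_\omega$.

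\paragraph{Step 1: moments.} We claim that
\begin{equation}\label{eq:moments}
\E_\omega H_v\text{ is negligible},\qquad\|H_v\|_2^2\le Cb\tau^2,\qquad\|H_v\|_r\le C_r\tau^{3/4}\quad(r<\infty).
\end{equation}
By \eqref{eq:nsp} and \eqref{eq:W}, $\hat F_v(\zeta)=O((K\ell)^{-n})$ for $|\zeta|\le K/4$. Taking $\zeta=0$ gives the first claim.

By \eqref{eq:CX}, the compactly supported function $G=e^{\beta^2C_X(\cdot,0)}-1$ is the sum of a smooth function and a smooth multiple of $|x|^{-\beta^2}$. So $|\hat G(\zeta)|\le C\langle\zeta\rangle^{-\eps}$, and
\[
\Var H_v\le C|\xi|^2\ell^{-\beta^2}\int|\hat F_v(\zeta)|^2\ell^d|\hat G(\ell\zeta)|\,d\zeta\le C|\xi|^2K^{-\eps}\ell^d+\text{negligible}\le Cb\tau^2.
\]

For the third claim condition further on $X_T-X_J$. By \eqref{eq:Lr}, $H_v$ differs from its conditional mean, in $L^r$, by at most
\[
C_r|\xi|\ell^{d/2}e^{-\eps T/2}\le C_r\tau(Ke^{-T})^{\eps/2}\le C_r\tau^{3/4}.
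\]
The conditional mean is $e^{\beta^2T/2}\Re(\bar\xi\int F_ve^{i\beta(X_T-X_J)})$, which is bounded by a power of $K$. Outside an event of super-polynomially small probability, all the $\Xi_Q$ with $J\le j<T$ have $C^{n+1}$ norm at most $(Ke^{-T})^{1/2}$. In that case $|\partial^a(X_T-X_J)|\le C(Ke^{-T})^{1/2}e^{T|a|}$ on $\supp f$, so the gradient is $o(K)$. Then \eqref{eq:nsp} with $r=e^{-T}$ shows that the conditional mean is negligible. This proves \eqref{eq:moments}.

\paragraph{Step 2: the modulus.} Apply Lemma \ref{lem:polymer}(a) to $u_v=e^{iH_v}-1$, with $\eta=C\tau^{3/4}$, and write $\Zc_\omega$ for the corresponding expectations. By \eqref{eq:moments} each ratio is $1+O(b\tau^2)$. Since $\tau^2\ell^{-d}=K^2$, we get
\begin{equation}\label{eq:modulus}
|\Phi_\omega|\ge e^{-CbK^2},\qquad|\Zc_\omega(\Lambda\setminus D)|\le e^{Cb\tau^2|D|}|\Phi_\omega|\quad(D\subset\Lambda).
\end{equation}

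\paragraph{Step 3: the argument.} We show that, uniformly in good $\omega$ and for large $K$,
\begin{equation}\label{eq:arg}
\Re\Phi_\omega\ge\tfrac12|\Phi_\omega|.
\end{equation}
First we check that the odd moments of $H$ of order $r\le m_0$ are negligible. Replace $X-X_J$ by $X_{T'}-X_J$, with covariance $\Kc$. The bounds below are uniform in $T'$, and \eqref{eq:Lr} allows us to let $T'\to\infty$. Up to powers of $K$, the moment is a combination of integrals
\[
\int\prod_{j=1}^rf^{(\sigma_j)}(y_j)e^{i\sigma_j\psi(y_j)}\,\exp\Big(-\beta^2\sum_{j<j'}\sigma_j\sigma_{j'}\Kc(y_j-y_{j'})\Big)dy,
\]
where $\sigma_j=\pm1$, $f^{(1)}=f$ and $f^{(-1)}=\bar f$. Substitute $y_j=x+z_j$ with $z_1=0$, and integrate first in $x$. The last factor does not depend on $x$. Since $r$ is odd, $\sum\sigma_j\ne0$, so by \eqref{eq:W} the total phase has $x_1$-derivative at least $K/2$ in modulus. The inner integral is thus $O((K\ell)^{-n})$ by \eqref{eq:nsp}. The last factor is positive. Its integral over the bounded range of $(z_j)$ is at most a constant times an $r$-th absolute moment of the chaos of a fixed ball, which is bounded by \eqref{eq:Lr}. So the odd moments are negligible. All moments of order at most $m_0$ are bounded by a power of $K$, so the odd cumulants of order at most $m_0$ are negligible too.

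Let $e_{m_0}$ be the Taylor polynomial of $\exp$ of degree $m_0$, and put $P(z)=\E_\omega\prod_ve_{m_0}(izH_v)$. For $|z|\le\tau^{-1/2}$, Lemma \ref{lem:polymer} applies with $\eta=C\tau^{1/4}$. On this disc $P$ therefore has no zeros and $|\log|P||\le|\Lambda|$. Hence $\log P(z)=\sum_{j\ge1}a_jz^j$ with $|a_j|\le2|\Lambda|\tau^{j/2}$, and $\sum_{j>m_0}|a_j|=o(1)$. For $j\le m_0$, the coefficient $a_j$ is $i^j/j!$ times the $j$-th cumulant of $H$. It is real for even $j$ and negligible for odd $j$. So $\Im\log P(1)=o(1)$.

Finally, interpolate linearly between $e_{m_0}(iH_v)$ and $e^{iH_v}$. By both parts of Lemma \ref{lem:polymer}, the logarithmic derivative of the expected product is at most
\[
C\sum_v\|e^{iH_v}-e_{m_0}(iH_v)\|_2\le C|\Lambda|\tau^{3(m_0+1)/4}=o(1).
\]
Thus $\Phi_\omega=(1+o(1))P(1)$, which proves \eqref{eq:arg}.

\paragraph{Step 4: bad configurations.} Let $\omega$ have set of bad cubes $\mathcal B$. Let $\omega'$ be any good configuration that agrees with $\omega$ outside $\mathcal B$. Let $D$ be the set of $v\in\Lambda$ such that $v+[-\ell,\ell]^d$ meets $Q^*$ for some $Q\in\mathcal B$. For $v\notin D$, the variable $H_v$ is the same for $\omega$ and $\omega'$. Writing $e^{-j}$ for the side of $Q$, we have
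\[
|D|\le C\sum_{Q\in\mathcal B}(e^{-j}/\ell)^d,\qquad|D^+\setminus D|\le C\sum_{Q\in\mathcal B}(e^{-j}/\ell)^{d-1}.
\]
Apply Lemma \ref{lem:polymer}(b) to the variables $u_v$ of $\omega'$, with $A=\Lambda\setminus D$ and $\Psi=\prod_{v\in D}e^{iH_v(\omega)}$. Together with \eqref{eq:modulus} for $\omega'$, this gives
\[
|\Phi_\omega|\le2|\Phi_{\omega'}|\prod_{Q\in\mathcal B}w_Q,\qquad\log w_Q=CK^{2-1/d}e^{-(d-1)j}+CbK^2e^{-dj}.
\]
Here $d\ge3$ and $j\le C\log K$. So for small $b$ and large $K$ we have $\log w_Q\le\frac12c_3K^2e^{-2j}(1+j)^{-4}$. By \eqref{eq:pQ} and $K\ell\ge cK^{2/9}$, it follows that $\pi_Qw_Q\le C\exp(-K^{1/3})$. There are $O(\ell^{-d})$ cubes, so $\sum_Q\pi_Qw_Q=o(1)$.

The $\Xi_Q$ are independent. Average over the coordinates of $\omega'$ in $\mathcal B$, then over $\omega$, and sum over $\mathcal B\ne\emptyset$. We obtain
\[
\E\big[|\Phi_\omega|\1_{\omega\text{ not good}}\big]\le2\Big(\prod_Q\Big(1+\frac{\pi_Qw_Q}{1-\pi_Q}\Big)-1\Big)\E\big[|\Phi_\omega|\1_{\omega\text{ good}}\big]=o(1)\,\E\big[|\Phi_\omega|\1_{\omega\text{ good}}\big].
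\]
Also $\P(\omega\text{ good})\to1$. With \eqref{eq:arg} and \eqref{eq:modulus} we conclude that
\[
\Re\Phi(K,\xi)\ge\tfrac14\E\big[|\Phi_\omega|\1_{\omega\text{ good}}\big]\ge\tfrac18e^{-CbK^2}\ge e^{-K^2}
\]
for small $b$ and large $K$. \qed

\end{document}
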